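# Two-point $L_1$ shortest path queries: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We are given $h$ pairwise disjoint simple polygons in the plane, the *obstacles*, with $n$ vertices in total. A query gives two points $s,t$ and asks for a shortest $s$–$t$ path, in the $L_1$ metric, that avoids the obstacle interiors. *Query time $T$* means that the length is found in time $T$, and a path in additional time linear in its number of edges.

As in [CIW], we assume that no two obstacle vertices share an $x$- or $y$-coordinate. Query points are unrestricted. We use the real RAM and write $\log x$ for $\max(1,\log_2x)$.

The previous results are as follows.

| Source | Space | Preprocessing | Query |
|---|---|---|---|
| Chen, Klenk, Tu [CKT] | $O(n^2\log n)$ | $O(n^2\log^2n)$ | $O(\log^2n)$ |
| Chen, Inkulu, Wang [CIW] | $O(n+h^2\log h\cdot4^{\sqrt{\log h}})$ | $O(n+h^2\log^2h\cdot4^{\sqrt{\log h}})$ | $O(\log n)$ |
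| Wang [W] | $O(n+h^2\log^3h/\log\log h)$ | $O(n+h^2\log^4h/\log\log h)$ | $O(\log n)$ |

The proof in [CIW] has nineteen lemmas. It divides the free space into an ocean, bays and canals, builds an extra graph at every bay or canal entrance, and analyzes the possible locations of $s$ and $t$ separately. Wang's bounds are the best I know of. His proof adds a geometric divide-and-conquer and uses the techniques of [CIW] to pass from $n$ to $h$. Both proofs import the path-preserving graph of [CKV] and the gateway theorem of [CKT].

**What is new.** We give a short proof of the main theorem of [CIW] that uses none of those results.

**Theorem 1.** *For every integer $1\le k\le\lceil\log h\rceil$, a structure of size $O(n+k^2h^{2+2/k})$ with query time $O(\log n+k^2)$ can be built deterministically in time $O(n+k^2h^{2+2/k}\log h)$.*

*In particular, $k=\lceil\sqrt{\log h}\,\rceil$ gives size $O(n+h^2\log h\cdot4^{\sqrt{\log h}})$, preprocessing time $O(n+h^2\log^2h\cdot4^{\sqrt{\log h}})$ and query time $O(\log n)$.*

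The simplification comes from cutting the free space along $O(h)$ *vertical* segments. Every query reduces to at most 16 queries between points of these segments. For such points, one convexity argument (Lemma 4) shows that shortest paths are governed by $O(h)$ marked points and by obstacle-free rectangles. The rectangles are then handled by rounding integers (Lemma 5). There are no bays, canals, funnels or fractional cascading, and there is only one graph.

The proof of Theorem 1 ends in Section 6. Section 7 is a supplement showing that the same lemmas also improve the bounds of [W], if randomized preprocessing and word operations on $O(\log n)$-bit integers are allowed.

**Theorem 2.** *For every fixed $\varepsilon>0$, a structure of size $O(n+h^2\log^{1+\varepsilon}h)$ with worst-case query time $O(\log n)$ can be built in expected time $O(n+h^2\log^{2+\varepsilon}h)$.*

We do not treat the separate weighted rectilinear problem of [CIW].

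**Borrowed ideas.** Projecting points onto selected vertical lines is due to [CKV]. Attaching a query point to a few projections is due to [CKT], and using more projections to get fewer attachments is due to [CIW]. Lemma 1 is a trapezoidal variant of the corridor decomposition [KMM]. The gates of Lemma 2 are the $L_1$-projections of [BW] (see also [S]), and their name comes from [DS]. We prove everything we need about these notions.

## 2. Preliminaries

Paths are polygonal, and $|pq|$ is the $L_1$ distance in the plane. The *height* of a point $p$ is its coordinate $y(p)$. Let $R(p,q)$ be the closed, possibly degenerate, axis-parallel rectangle with opposite corners $p,q$. Then $|pq|=|pu|+|uq|$ for all $u\in R(p,q)$. The *elbow* from $p$ to $q$ is the path that goes horizontally and then vertically.

Enclose the obstacles in the interior of an axis-parallel box. Let $F$ be the box minus the obstacle interiors, and let $d$ be the shortest-path distance in $F$. A set is *free* if it lies in $F$.

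It suffices to answer queries in $F$. If $s$ and $t$ lie beyond the same side of the box, the segment $st$ is the answer. Otherwise, let $\kappa$ be the nearest-point map onto the box. In each coordinate, both $\kappa$ and $\mathrm{id}-\kappa$ are nondecreasing. So the length of any obstacle-avoiding $s$–$t$ path $\pi$ is the length of $\kappa\pi$ plus that of $\pi-\kappa\pi$. This is at least $d(\kappa s,\kappa t)+|s\,\kappa s|+|t\,\kappa t|$, which is attained by going through $\kappa s$ and $\kappa t$.

From each obstacle vertex, draw segments up and down through the interior of $F$, where possible, until they hit its boundary. These closed segments are the *walls*. They cut $F$ into $O(n)$ trapezoids (possibly triangles), each with at most four walls. Theorem 1 uses two standard geometric tools, both also used in [CIW].

**(A) Trapezoids.** This decomposition and its horizontal analogue can be computed in $O(n+h\log^2h)$ time [BC], and even in $O(n+h\log h)$ time [C2]. After $O(n)$ further preprocessing, point location takes $O(\log n)$ time [K]. Hence in $O(\log n)$ time we can test whether a point is free, and find its trapezoid and the maximal free horizontal and vertical segments through it.

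**(B) Simple polygons.** A simple polygon $Q$ can be preprocessed in linear time and space so that two-point $L_1$ queries inside $Q$ have logarithmic query time ([GH] with [HS]; see also [BW]). We write $d_Q$ for the distance inside $Q$.

## 3. Rooms and doors

**Lemma 1.** *Given the trapezoids, in $O(n)$ time we can choose $O(h)$ walls, called doors, that cut $F$ into $O(h)$ simple polygons, called rooms, each with at most four doors.*

*Proof.* First choose the walls at the leftmost and rightmost vertices of every obstacle. Together with $\partial F$ they form a plane graph, which we claim is 2-connected.

A wall from a leftmost vertex ends on the box or on an obstacle that extends farther left. So these walls alone connect every obstacle to the box. The same holds for the walls from rightmost vertices. Deleting a vertex of the graph leaves each boundary cycle connected. It damages walls on only one vertical line, so one of the two families stays intact. This proves the claim. Hence every face in $F$ is a simple polygon, and its trapezoids form a tree under adjacency across walls.

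Call a trapezoid *terminal* if one of its walls has been chosen. There are $O(h)$ terminals. In each tree, take the minimal subtree containing its terminals. Call the terminals and the nodes of degree at least three in these subtrees *special*. There are $O(h)$ special trapezoids, and we now choose all their walls too.

Cutting simple polygons along chords gives simple polygons. Each special trapezoid becomes a room with at most four doors. Any other room has at most two doors: three doors would lead to three special nodes, and the paths joining these would branch at a special node inside the room. Finally, every room has a door, so there are $O(h)$ rooms. ∎

The rooms have total size $O(n)$, and we apply (B) to each. A *door point* is a point on a door. The trapezoids containing a given point are connected through walls containing that point. Thus every path in $F$ splits into pieces, possibly of length zero, that each lie in one room, with consecutive pieces meeting on a door shared by their rooms.

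**Lemma 2 (gates).** *Let $a$ be a door of a room $Q$, and let $p\in Q$. There is a point $g=g_a(p)$ of $a$, the gate of $p$, such that*
$$d_Q(p,q)=d_Q(p,g)+|gq|\qquad\text{for all }q\in a.\tag{1}$$
*It is unique and can be found in $O(\log n)$ time.*

*Proof.* In the tree of trapezoids of $Q$, walk from a trapezoid containing $p$ to the one with wall $a$. Let $w_1,\dots,w_{r-1}$ be the walls crossed, and put $w_0=\{p\}$ and $w_r=a$. Let $p_0=p$, and let $p_i$ be the point of $w_i$ nearest to $p_{i-1}$.

We show by induction that (1) holds on $w_i$ with $g=p_i$. This is trivial for $i=0$. Every path in $Q$ from $p$ to $q\in w_i$ meets $w_{i-1}$, so by induction some shortest one passes through $p_{i-1}$. The points $p_{i-1}$ and $q$ lie in a common trapezoid, and $w_i$ is vertical. Hence
$$d_Q(p,q)=d_Q(p,p_{i-1})+|p_{i-1}q|=d_Q(p,p_{i-1})+|p_{i-1}p_i|+|p_iq|,$$
which completes the induction.

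If $a^-$ and $a^+$ are the lower and upper ends of $a$, then (1) gives
$$2y(g)=y(a^-)+y(a^+)+d_Q(p,a^-)-d_Q(p,a^+).$$
So two queries to (B) determine $g$. ∎

In every room, take the gates of all its door endpoints on all its doors. Call these points *marks*. They include the door endpoints themselves. Each room contributes at most 32, so the number of marks is $m=O(h)$.

For each room $Q$ and each pair of marks on its doors, store a shortest path in $Q$ between them, called a *link*. There are $O(1)$ links per room, and they take $O(n)$ time and space in total.

A *band* between two doors of a room is a rectangle in the room, possibly degenerate, whose vertical sides lie on these doors and whose corners are marks.

**Lemma 3 (crossing a room).** *Let $a\ne b$ be doors of $Q$, and let $p\in a$ and $q\in b$. Some shortest $p$–$q$ path in $Q$ runs along $a$ to a point $p'$, then to a point $q'\in b$, and then along $b$, where either*

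1. *$p'$ and $q'$ are marks, or*
2. *the middle part is a horizontal segment across a band between $a$ and $b$.*

*Proof.* Put $q'=g_b(p)$ and $p'=g_a(q')$. Applying (1) twice gives
$$d_Q(p,q)=|pp'|+d_Q(p',q')+|q'q|.$$

To *clamp* a number to an interval is to replace it by the nearest number in the interval. By the proof of Lemma 2, the map $g_b:a\to b$ clamps the height successively to the height ranges of the walls $a,w_1,\dots,w_{r-1},b$. The map $g_a:b\to a$ does the same in reverse order. Let $J$ be the intersection of all these ranges.

Clamping to $I$ and then to $I'$ is clamping to $I\cap I'$ if the intervals meet, and is a constant map otherwise. So if $J$ is empty, both gate maps are constant, and their values $p',q'$ are marks.

Otherwise, both maps clamp to $J$, so $p'$ and $q'$ have the same height, which lies in $J$. Consecutive walls bound a common trapezoid, so at every height in $J$ the horizontal segment from $a$ to $b$ lies in $Q$. These segments form a rectangle. Its corners are the gates of the endpoints of $a$ and $b$, so it is a band. ∎

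## 4. Shortest paths consist of links and free rectangles

**Lemma 4.** *For any door points $p,q$ there is a chain $p=v_0,v_1,\dots,v_\ell=q$, whose inner points are marks, such that $d(p,q)=\sum_jd(v_{j-1},v_j)$ and, for every $j$, either*

- *$R(v_{j-1},v_j)$ is free, or*
- *$v_{j-1}$ and $v_j$ are marks joined by a link of length $d(v_{j-1},v_j)$.*

*Proof.* Among the chains of distinct points that satisfy the distance equation and whose inner points are marks, take one with the most points. No shortest path between two consecutive points contains a further mark, since that mark could be inserted. So it suffices to prove the following claim.

> Suppose that no shortest $p$–$q$ path contains a mark other than $p,q$, and that no link is a shortest $p$–$q$ path. Then $R(p,q)$ is free.

This is clear if $p$ and $q$ share a door, so assume they do not. Split a shortest path into $r$ pieces, the $i$th running in a room $Q_i$ from its door $a_{i-1}$ to its door $a_i$. Choose the path and the splitting to minimize $r$. A subpath with both ends on one door can be replaced by a segment of that door. Therefore $a_{i-1}\ne a_i$, $p\notin a_i$ and $q\notin a_{i-1}$ for $1\le i\le r$. It follows that

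$(*)$ no shortest $p$–$q$ path has a subpath in $Q_i$ from a mark on $a_{i-1}$ to a mark on $a_i$.

Indeed, these marks would have to be $p$ and $q$ respectively, and their link in $Q_i$ would be a shortest path.

Apply Lemma 3 to every piece. By $(*)$, the $i$th piece crosses a band horizontally. Let $J_i$ be the height range of this band, and let $y_i^*\in J_i$ be the crossing height.

Every vector $\mathbf y$ in the box $K=J_1\times\dots\times J_r$ describes a free $p$–$q$ path: cross the $i$th band at height $y_i$, and otherwise move along the doors. Its length is a constant plus the convex function
$$f(\mathbf y)=|y(p)-y_1|+|y_1-y_2|+\dots+|y_r-y(q)|.$$
The vector $\mathbf y^*$ describes a shortest path. A vector on the boundary of $K$ describes a path along the top or bottom side of some band, and that side joins two marks. So $(*)$ gives $f>f(\mathbf y^*)$ on the boundary of $K$.

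Now let $c$ be any height between $y(p)$ and $y(q)$, inclusive, and put $\mathbf c=(c,\dots,c)$. Then
$$f(\mathbf c)=|y(p)-y(q)|\le f(\mathbf y^*).$$
By convexity, $f\le f(\mathbf y^*)$ on the segment from $\mathbf y^*$ to $\mathbf c$. This segment therefore never meets the boundary of $K$, so $\mathbf c\in K$. Thus the bands contain a horizontal path at height $c$ from $x(p)$ to $x(q)$. As $c$ was arbitrary, $R(p,q)$ is free. ∎

## 5. A small graph

Call the vertical lines through the doors *columns*, and number them $1,2,\dots$ from left to right. There are at most $m$ of them. Put $\beta=\lceil m^{1/k}\rceil$.

**Hubs.** For each mark $v$, say in column $c$, place a *hub* at height $y(v)$ in every column $z$ such that
$$\beta^i\mid z\quad\text{and}\quad|z-c|<\beta^{i+1}\qquad\text{for some }0\le i<k.\tag{2}$$
Discard the hubs that are not free. Every mark is a hub, and at most $H=2k\beta m=O(kh^{1+1/k})$ hubs are placed.

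**Neighbors.** For a free point $p$ in column $c$, inspect every column $z$ such that
$$\beta^i\mid z\quad\text{and}\quad|z-c|\le\beta^i\qquad\text{for some }0\le i<k.\tag{3}$$
In each, take the hub at height $y(p)$, the nearest hub strictly above that height, and the nearest strictly below it, whenever these exist. These are the at most $9k$ *candidates* of $p$. Let $N(p)$ be the set of candidates $u$ for which the elbow from $p$ to $u$ is free.

**The graph.** Let $G$ be the undirected graph on the hubs whose edges are the links and the elbows from each hub $p$ to the other members of $N(p)$. Edges are weighted by length, and there are $O(kH)$ of them. Let $D$ be the distance in $G$. Since edges are free paths, $D\ge d$.

**Lemma 5.** *Let $p$ be a point in a column and $v$ a mark, with $R(p,v)$ free. Then some $u\in N(p)$ satisfies $|pu|+D(u,v)=|pv|$. Consequently, if $p$ is a hub, then $D(p,v)=|pv|$.*

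*Proof.* We use induction on the number of hubs in $R(p,v)\setminus\{p\}$. If $p=v$, take $u=v$. Otherwise, we first find a candidate $u\ne p$ in $R(p,v)$. Let $c$ and $c'$ be the columns of $p$ and $v$.

If $c=c'$, take the first hub after $p$ in the direction of $v$.

If $c\ne c'$, choose $i<k$ with $\beta^i\le|c-c'|<\beta^{i+1}$. Let $z$ be the first multiple of $\beta^i$ strictly after $c$ in the direction of $c'$. Then $|z-c|\le\beta^i$, so $z$ is not beyond $c'$, and $|z-c'|<\beta^{i+1}$. By (2), column $z$ has a hub at height $y(v)$. This hub was not discarded, since it lies in $R(p,v)$. By (3), $p$ inspects column $z$. So $p$ has a candidate $u$ there with height between $y(p)$ and $y(v)$.

In both cases the elbow from $p$ to $u$ lies in $R(p,v)$, so $u\in N(p)$. Also $R(u,v)\subseteq R(p,v)\setminus\{p\}$, so induction gives $D(u,v)=|uv|$. Finally, $|pu|+|uv|=|pv|$. ∎

**Lemma 6.** *For a door point $p$ and a mark $v$,*
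$$d(p,v)=\min_{u\in N(p)}\bigl(|pu|+D(u,v)\bigr).\tag{4}$$
*For door points $p,q$, we have $d(p,q)=|pq|$ if the elbow from $p$ to $q$ is free, and otherwise*
$$d(p,q)=\min_{u\in N(p),\ u'\in N(q)}\bigl(|pu|+D(u,u')+|u'q|\bigr).\tag{5}$$

*Proof.* Every finite term is the length of a free path, so we need only show that the distances are attained. By Lemmas 4 and 5, $D=d$ on pairs of marks.

For (4), let $v'$ be the first mark in the chain from $p$ to $v$. Then $R(p,v')$ is free, because either $v'=p$ or the first step is not a link. Lemma 5 gives $u\in N(p)$ with
$$|pu|+D(u,v)\le|pv'|+D(v',v)=d(p,v).$$

A free elbow is clearly a shortest path. If the elbow from $p$ to $q$ is not free, then neither is $R(p,q)$, so the chain from $p$ to $q$ contains a mark $v$. Apply (4) to $p,v$ and to $q,v$, and use $D(u,u')\le D(u,v)+D(v,u')$. ∎

## 6. Proof of Theorem 1

**Preprocessing.**

1. Build (A), the rooms with their structures (B), the marks and the links.
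2. Place the hubs, and store the maximal free horizontal and vertical segments through each.
3. Divide the $y$-axis into at most $2m+1$ *rows*: the heights of the marks, and the open intervals that remain. The candidates of a point depend only on its column and row. Tabulate them for all $O(m^2)$ pairs, using binary search in each inspected column.
4. Build $G$. An elbow from $p$ to $u$ is free exactly when the maximal free horizontal segment through $p$ meets the vertical one through $u$, which is a constant-time test.
5. Run Dijkstra's algorithm with Fibonacci heaps [FT] from every hub. Store $D$ and the shortest-path trees.

Steps 1 and 2 take $O(n+h\log^2h+H\log n)$ time. Here $H\log n=O(n+H\log H)$, as one sees by comparing $H$ with $\sqrt n$. Step 3 takes $O(km^2\log h)$ time and $O(km^2)$ space, and Step 4 takes $O(kH)$ time. Step 5 takes $O(H(kH+H\log H))=O(H^2\log h)$ time and $O(H^2)$ space. The totals are $O(n+H^2\log h)$ time and $O(n+H^2)$ space, as claimed.

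**Queries between door points.** Given $p$ and $q$, find their rows, columns and maximal free segments in $O(\log n)$ time. Test the elbow from $p$ to $q$. If it is not free, look up the candidates, select $N(p)$ and $N(q)$ in $O(k)$ time, and evaluate (5) in $O(k^2)$ time.

**General queries.** Locate rooms $Q\ni s$ and $Q'\ni t$. If a shortest path meets no door, then $Q=Q'$ and its length is $d_Q(s,t)$. Otherwise, its first door point lies on a door $a$ of $Q$, and its last on a door $b$ of $Q'$. By (1), it can be rerouted through $g_a(s)$ and $g_b(t)$ at no cost. Hence $d(s,t)$ is the least of the at most 16 values
$$d_Q\bigl(s,g_a(s)\bigr)+d\bigl(g_a(s),g_b(t)\bigr)+d_{Q'}\bigl(g_b(t),t\bigr)$$
and, if $Q=Q'$, the value $d_Q(s,t)$. Each takes $O(\log n+k^2)$ time to compute.

**Reporting the path.** The least value corresponds to at most two paths supplied by (B), at most two elbows, and at most one path in a stored shortest-path tree. Each tree edge is an elbow or an explicitly stored link. So the path is output in time linear in its number of edges. If collinear edges are to be merged, let each tree node also store the farthest ancestor it reaches without a bend. ∎

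## 7. Supplement: proof of Theorem 2

We replace the minimization over $N(q)$ in (5) by point location. We use one more published result.

**(C)** [C1] A partition of an $O(m)\times O(m)$ integer grid into $O(m)$ axis-parallel rectangles has a word-RAM point-location structure with size $O(m)$ and worst-case query time $O(\log\log m)$. It can be built within $O(m\log m)$ expected time.

Say that a mark $v$ *feeds* a door point $q$ if the elbow from $v$ to $q$ consists of zero or more horizontal band crossings followed by a segment of a door.

In the chain constructed in Lemma 4, the last mark $v^*$ feeds $q$. This is clear if they share a door. Otherwise $q$ is not a mark, so the convexity argument applies to the step from $v^*$ to $q$. The constant vector with $c=y(v^*)$ then describes a shortest path. That path has length $|v^*q|$, so it is the elbow.

**Lemma 7.** *Fix a hub $u$, and suppose $D(u,v)$ is known for all marks $v$. In $O(m\log m)$ expected time we can build a structure of size $O(m)$ with the following property. Given the row and column of a door point $q$, it returns in $O(\log\log m)$ time at most four marks $v$, each with $d(v,q)=|vq|$. For every mark $v^*$ that feeds $q$, one of them satisfies*
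$$D(u,v)+|vq|\le D(u,v^*)+|v^*q|.$$

*Proof.* We treat the marks weakly below and to the left of $q$. The other three quadrants are symmetric. For these marks, comparing $D(u,v)+|vq|$ amounts to comparing the keys $D(u,v)-x(v)-y(v)$, which do not depend on $q$. Smaller keys are *better*.

Sweep the columns from left to right. Every row carries a label, which is a mark or a blank. Blanks are worst, and all rows start blank. The doors in the current column form one segment $S$, whose ends are marks. Do the following.

1. Each mark in the column replaces the label of its row if it is better.
2. Each row of $S$ receives the best label among the rows of $S$ at or below it. The labels at this moment are the *recorded* labels of the column.
3. Blank every row that is not covered by a band immediately to the right of the column.

Labels move only upward along doors and rightward inside bands. So the recorded label $v$ at $q$, if not blank, is joined to $q$ by a free monotone path, and $d(v,q)=|vq|$. Conversely, if $v^*$ feeds $q$ from this quadrant, then a label at least as good as $v^*$ travels along its elbow to $q$.

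Maintain the labels as a sorted list of intervals of rows, each with one label. Step 3 affects only rows of $S$, since bands end on doors. Only $O(1)$ marks and bands meet $S$. So Steps 1 and 3, together with cutting at the ends of $S$, need $O(1)$ splits and relabelings per column, plus merges. Step 2 needs only merges: while an interval in $S$ is better than the next one above it in $S$, it absorbs that interval.

There are $O(m)$ splits in total, and hence $O(m)$ merges. Keep the interval boundaries in a search tree, and keep those with the better label below in a second search tree. Then each change is found and performed in $O(\log m)$ time.

Between changes, an interval sweeps out a rectangle of the column–row grid. The recorded labels therefore form a partition into $O(m)$ rectangles. Apply (C). ∎

*Proof of Theorem 2.* Preprocess as in Section 6, but run Dijkstra's algorithm only from the marks. Build the structure of Lemma 7 for every hub. For $k=O(\log h)$, this takes $O(n+mH)$ space and $O(n+mH\log h)$ expected time.

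Let $p,q$ be door points whose elbow is not free. Minimize $|pu|+D(u,v)+|vq|$ over all $u\in N(p)$ and the marks $v$ that the structure of $u$ returns for $q$. Every finite term is the length of a free path. If $v^*$ is the last mark of the chain from $p$ to $q$, then (4) gives $u\in N(p)$ with
$$d(p,q)=|pu|+D(u,v^*)+|v^*q|.$$
By Lemma 7, the minimum is therefore $d(p,q)$. To report a path, take the minimizing mark $v$, apply (4) to $p,v$ and to $q,v$, and use the tree rooted at $v$. General queries reduce to door queries as before.

The query time is $O(\log n+k\log\log h)$. Take $k=\lceil\log h/(\varepsilon\log\log h)\rceil$. Then the query time is $O(\log n)$, and $mH=O(kh^{2+1/k})=O(h^2\log^{1+\varepsilon}h)$. ∎

**Remark.** Take $k=\lceil\log h\rceil$ and use [K] in place of (C). This gives a deterministic structure with size $O(n+h^2\log h)$, preprocessing time $O(n+h^2\log^2h)$ and query time $O(\log n+\log^2h)$. It subsumes the two other unweighted trade-offs in [CIW].
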